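\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FDR}{\mathrm{FDR}}

\title{Fixed-Design Knockoffs under Non-Gaussian Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The knockoff filter controls the false discovery rate (FDR) in a fixed-design linear model when the errors are Gaussian. We determine when this guarantee survives without normality. Let $p$ be the number of variables and $h$ the maximal leverage of the design augmented by its knockoffs. Suppose the errors are independent and homoscedastic, with exponential tails, absolute skewness at most $\kappa$, and a density bounded below by a Gaussian curve. We show that, once $h\log^2p$ is below a constant, the FDR of the unmodified filter is at most $\alpha\exp\{C(\kappa\sqrt{h\log^3p}+h\log^2p)\}$, for every design, every signal and every knockoff statistic. Both terms are of the right order. For balanced designs the sharp sample size requirement is therefore $n\gg p\log^3p$ with skewed errors and $n\gg p\log^2p$ without skewness, although the sufficient statistic can be far from Gaussian as soon as $n\ll p^2$. Bounded, heavy-tailed and discrete errors are also treated. The main tool is a conditional normal approximation with relative error: any one coordinate of a low-leverage projection of the errors is nearly Gaussian given all the others.
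\end{abstract}

\section{Introduction}

Let $y\in\R^n$ follow the linear model
\begin{equation}\label{model}
y=X\beta+\sigma\eps,
\end{equation}
where $X\in\R^{n\times p}$ is fixed, $n\ge2p$, $\sigma>0$ is unknown, and $\eps_1,\dots,\eps_n$ are independent with mean zero and variance one. The knockoff filter of \citet{BC15} selects variables with the help of a matrix $\tX\in\R^{n\times p}$ such that
\begin{equation}\label{gram}
\tX^\top\tX=X^\top X\quad\hbox{and}\quad X^\top X-X^\top\tX\hbox{ is diagonal}.
\end{equation}
With $M=[X,\tX]$, it computes $W=w(M^\top y)$. Here $w:\R^{2p}\to\R^p$ may be any \emph{knockoff statistic}, that is, any Borel map for which swapping the arguments $j$ and $j+p$ changes the sign of $w_j$ and leaves the other outputs alone. At level $\alpha\in(0,1)$, the filter (in its knockoff$+$ form) reports
\begin{equation}\label{tau}
\widehat S=\{j:W_j\ge\tau\},\qquad
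\tau=\min\big\{t:\ 1+\#\{j:W_j\le-t\}\le\alpha\,\#\{j:W_j\ge t\}\big\},
\end{equation}
where $t$ runs over the nonzero values of $|W_j|$ and $\min\emptyset=\infty$. Our object of study is
$\FDR=\E\{|\widehat S\cap\cH_0|/(|\widehat S|\vee1)\}$, where $\cH_0=\{j:\beta_j=0\}$.

\citet{BC15} proved that $\FDR\le\alpha$ if $\eps\sim\cN(0,I)$. The result needs no assumption on $X$ or $\beta$, and $w$ can come from the Lasso path, forward selection or any other algorithm. It underlies many later developments, e.g.\ \citet{BC19}, \citet{LF21} and \citet{RB24}. Its proof uses the invariance of the Gaussian law under reflections, and non-Gaussian noise was examined in \citet{BC15} only by simulation. To our knowledge it has remained open whether the filter is valid for non-Gaussian errors when $p$ is large.

The existing robustness theory addresses a different question. Model-X knockoffs \citep{CFJL18} place no condition on the errors, but they need a random design with known law, and \citet{BCS20} and \citet{FGL25} bound the effect of misspecifying that law. \citet{Z26} shows that the threshold \eqref{tau} can fail badly when the null statistics are only marginally symmetric. For the Benjamini--Hochberg procedure with non-Gaussian data, normal calibration has been justified under independence or weak dependence of the test statistics \citep{FHY07,LS14}.

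Central limit theorems do not settle the matter either. Let $P$ be the orthogonal projection onto the column space of $M$, and let
\[
h=\max_{1\le i\le n}P_{ii}
\]
be the maximal leverage, which is of order $p/n$ for balanced designs. The condition $h\to0$ of \citet{H73} makes each linear function of $M^\top\eps$ asymptotically normal, but it says nothing about a nonlinear $w$. Gaussian approximation over rectangles \citep{CCK17,CCKK26,LM26} allows very large $p$, but the selection events of the filter are not rectangles. Approximation in total variation would cover every $w$, but it can already fail when $p\gg\sqrt n$; see Remark \ref{rem:tv}.

This paper gives matching upper and lower bounds. In Section 2.1 we bound the FDR under a general condition on the errors. When the errors have exponential tails and a density bounded below by a Gaussian curve, and $h\log^2p\le c$, the bound reads
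\begin{equation}\label{intro:bound}
\FDR\le\alpha\exp\Big\{C\Big(\kappa\sqrt{h\log^3p}+h\log^2p\Big)\Big\},\qquad\kappa=\max_i|\E\eps_i^3|.
\end{equation}
As in the Gaussian case, there is no condition on the conditioning of $X$, on $\beta$, on the number of discoveries, or on the stability of $w$.

In Section 2.2 we show that neither term in \eqref{intro:bound} can be improved. The Lasso statistic of \citet{BC15} loses FDR control in an orthogonal design with $n\asymp p\log^3p$ if the errors are skewed. It does so with $n\asymp p\log^2p$ if the skewness is zero and the fourth cumulant is not. Section 2.3 covers other errors, including those with only $r\ge4$ moments, for which the critical leverage is $n^{-2/r+o(1)}$.

The upper bound rests on a conditional central limit theorem. Let $Z=P\eps$, let $u$ be a unit vector in the range of $P$, and define
\begin{equation}\label{Zu}
Z^u=Z+(N-u^\top Z)u,\qquad N\sim\cN(0,1)\hbox{ independent of }\eps.
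\end{equation}
Thus $Z^u$ has one coordinate replaced by a fresh normal variable and all the others unchanged. We measure the effect of this replacement by
\begin{equation}\label{rho}
\rho_q(u)=\sup_{0\le f\le1}\bigg|\log\frac{\E f(Z)+e^{-q}}{\E f(Z^u)+e^{-q}}\bigg|,
\end{equation}
where $f$ runs over Borel functions. This is a relative error for all events of probability down to $e^{-q}$. Section 2.4 bounds the FDR in terms of $\rho_q$ with $q\asymp\log p$. In Section 3 we prove, in the setting of \eqref{intro:bound}, that $\rho_q(u)\le C(\kappa\sqrt{hq^3}+hq^2)$.

Several ingredients of the proof are known. The leave-one-out representation of the FDR is due to \citet{BCS20}. Bounding the derivative along an interpolation by a probability under the interpolating law is a device of \citet{B03}, used for maxima of sums by \citet{CCK17} and \citet{D20}. Conditioning on a Gaussian mixture component appears in \citet{DZ20} and \citet{D20}, and is a form of the splitting method \citep[e.g.][]{BaCa16}. The new step is an $L_q$ bound for the score of $Z$ in a single direction, with no polynomial factor in the dimension. Its closest relatives are the Fisher information and entropy bounds of \citet{JB04}, \citet{ABBN04} and \citet{BG18}, which concern one-dimensional sums or the whole joint law and give no exponential tails. \citet{HL93} and \citet{SL18} show that conditional moments are nearly Gaussian given \emph{most} projections of fixed or logarithmic dimension. Our result holds for every projection with small leverage, under stronger assumptions on $\eps$.

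Section 2 states the results on the FDR and Section 3 develops the comparison theory. All proofs are in the Appendix.

\textit{Notation.} We assume $p\ge2$. The Euclidean norm is $|\cdot|$, the standard basis vectors are $e_i$, and $\|Y\|_q=(\E|Y|^q)^{1/q}$ for a random variable or vector $Y$. The derivative in direction $u$ is $\partial_u$, and $\overline\Phi$ is the standard normal tail function. The symbol $C_K$ stands for a constant that depends only on $K$ and may change between occurrences.

\section{FDR control under non-Gaussian errors}

For $K,B\ge1$ and $\kappa\ge0$, let $\cL(K,B,\kappa)$ be the class of laws $\nu$ on $\R$ with mean zero, variance one,
\[
\Big|\int x^3\,d\nu(x)\Big|\le\kappa\qquad\hbox{and}\qquad\int x^4e^{|x|/B}\,d\nu(x)\le K.
\]
We treat $K$ as a constant. The scale $B$ may grow with $n$, which allows heavy tails to be handled by truncation.

\begin{condition}[Gaussian component]\label{cond}
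There are $\theta,s\in(0,1]$ such that each $\eps_i$ has law $\theta\nu_i+(1-\theta)\nu_i'$, where $\nu_i,\nu_i'\in\cL(K,B,\kappa)$ and $\nu_i$ is the convolution of some law with $\cN(0,s^2)$. We put $\lambda=\theta s^2/2$.
\end{condition}

The errors need not be close to normal, since $\theta$ and $s$ may be small. The condition is verified for common error laws in Section 2.3. Our bounds are expressed through
\begin{equation}\label{delta}
\delta_q=\frac{\kappa\sqrt{hq^3}}{\lambda}+\frac{hq^2}{\lambda^{3/2}}.
\end{equation}

\subsection{Upper bound}

\begin{theorem}\label{thm:upper}
Assume \eqref{model}, \eqref{gram} and Condition \ref{cond}, and let $L=2+\log(pB)$. If $256B^2L^2h\le\lambda$, then for every $\beta$, $\sigma$, $\alpha$ and every knockoff statistic,
\[
\FDR\le\alpha\exp(C_K\delta_L).
\]
\end{theorem}

The bound is multiplicative, so it remains informative for small $\alpha$. If $\tX$ or $w$ is randomized independently of $y$, the theorem applies conditionally.

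\begin{remark}\label{rem:haar}
The leverage $h$ involves $\tX$, which the user chooses. For $X$ of full rank, the construction of \citet{BC15} takes the columns of $\tX$ in the span of $X$ and of an arbitrary orthonormal $p$-frame orthogonal to $X$. If this frame is drawn uniformly, the squared length of each of its rows is stochastically at most a $\mathrm{Beta}(p/2,(n-2p)/2)$ variable. The usual tail bound for that law gives $h\le h_X+C(p+\log n)/n$ with probability at least $1-1/n$, where $h_X$ is the maximal leverage of $X$. Hence, if $h_X=O(p/n)$, the right-hand side of \eqref{intro:bound} tends to $\alpha$ whenever $p\log^3p=o(n)$.
\end{remark}

\subsection{Lower bounds}

Let $n=5mp$, and split the rows into $p$ blocks of size $m$ and $p$ blocks of size $4m$. Let $X_j$ and $\tX_j$ be the indicators of the $j$-th small and the $j$-th large block, scaled to unit length. Then $M$ has orthonormal columns, \eqref{gram} holds, and $h=1/m=5p/n$. The same is true with $X$ and $\tX$ interchanged. We use the statistic
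\begin{equation}\label{lasso}
W_j=(\ell_j\vee\widetilde\ell_j)\,\mathrm{sgn}(\ell_j-\widetilde\ell_j),\qquad
\ell_j=\omega(X_j^\top y),\quad\widetilde\ell_j=\omega(\tX_j^\top y).
\end{equation}
For $\omega(x)=|x|$, the numbers $\ell_j$ and $\widetilde\ell_j$ are the penalty levels at which the two variables enter the Lasso path, so \eqref{lasso} is the main statistic of \citet{BC15}. The choice $\omega(x)=x_+$ corresponds to the nonnegative Lasso. Let $\FDR^*$ be the supremum of the FDR over $\beta$ and over the two designs.

\begin{theorem}\label{thm:lower}
Let the errors be i.i.d.\ from a fixed law with third and fourth cumulants $\kappa_3$ and $\kappa_4$, and let $m,p\to\infty$. Then $\liminf\FDR^*\ge\min(1,c_\star\alpha)$ with $c_\star>1$ in each of the following cases. In {\rm(i)} and {\rm(ii)} we assume that $\E e^{a|\eps_1|}<\infty$ for some $a>0$.
\begin{enumerate}[label={\rm(\roman*)}]
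\item If $|\kappa_3|\sqrt{h(2\log p)^3}/6\to b\in(0,\infty)$, then $c_\star=\cosh(b)/\cosh(b/2)$ for $\omega(x)=|x|$, and $c_\star=e^{b/2}$ for $\omega(x)=x_+$.
\item If $\kappa_3=0$ and $|\kappa_4|h(2\log p)^2/24\to b\in(0,\infty)$, then $c_\star=e^{3b/4}$ for $\omega(x)=|x|$.
\item If the errors are standardized Student variables with $r>4$ degrees of freedom and $hn^{2/r}/\log^2n\to\infty$, then $c_\star=2^{r-2}$ for $\omega(x)=|x|$.
\end{enumerate}
\end{theorem}

The factors $e^{b/2}$ and $e^{3b/4}$ match the two terms of \eqref{intro:bound} up to the constant $C$. Next we show that a theorem covering all knockoff statistics must assume some smoothness of the errors.

\begin{proposition}\label{prop:discrete}
Let the errors be Rademacher, $\sigma=1$, $\beta=0$ and $p\ge1/\alpha$. For almost every $M$ with orthonormal columns there is a knockoff statistic with $\FDR=1$. In particular this occurs with $h=O((p+\log n)/n)$.
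\end{proposition}

\begin{remark}\label{rem:tv}
In the block design with exponential tails and $\kappa_3\ne0$, the average $p^{-1}\sum_j(X_j^\top\eps)^3$ has mean $\kappa_3/\sqrt m$ and variance $O(1/p)$. The total variation distance between the law of $M^\top\eps$ and $\cN(0,I_{2p})$ therefore tends to one when $p^2/n\to\infty$. So in the range $\sqrt n\ll p\ll n/\log^3n$, the filter is valid even though its input can be told apart from a Gaussian vector with probability tending to one.
\end{remark}

\subsection{Examples}

We consider four types of errors, with a fixed constant $a\in(0,1]$.
\begin{enumerate}[label=(E.\arabic*),leftmargin=0.7in]
\item\label{E1} $\E e^{a|\eps_i|}\le2$ and $\PP(\eps_i\in A)\ge a\int_Ae^{-x^2/a}dx$ for all $i$ and all Borel sets $A$. This includes Laplace and logistic errors and finite normal mixtures. Atoms are allowed.
\item\label{E2} The errors are i.i.d.\ from a fixed law with an almost everywhere continuous density, and $\E e^{a|\eps_1|}\le2$. This includes uniform, beta and gamma errors.
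\item\label{E3} The errors are i.i.d.\ from a fixed law with an almost everywhere continuous density, and $\E|\eps_1|^r<\infty$ for some $r\ge4$.
\item\label{E4} $\E e^{a|\eps_i|}\le2$ for all $i$, and the filter is applied to $y+\sigma s_0g$, where $g\sim\cN(0,I_n)$ is independent of $y$ and $s_0\in(0,1]$ may depend on $n$.
\end{enumerate}

\begin{corollary}\label{cor:ex}
Under \ref{E1} there are $c,C>0$, depending only on $a$, such that \eqref{intro:bound} holds whenever $h\log^2p\le c$. In the other cases $\limsup_{n\to\infty}\FDR\le\alpha$, uniformly in $\beta$, $\sigma$ and the knockoff statistic, provided that
\[
\begin{cases}
h\,(\log p)^3(\log n)^2\to0&\hbox{under \ref{E2}},\\
h\,n^{2/r}(\log n)^3\to0&\hbox{under \ref{E3}},\\
h\,(\log p)^3/s_0^4\to0&\hbox{under \ref{E4}}.
\end{cases}
\]
\end{corollary}

By Theorem \ref{thm:lower}(iii), the exponent $2/r$ under \ref{E3} cannot be lowered. We do not claim that the powers of $\log n$ under \ref{E2} and \ref{E3} are optimal. Case \ref{E4} shows that the failure in Proposition \ref{prop:discrete} is repaired by adding noise of vanishing relative variance. Under \ref{E1} we obtain a necessary and sufficient condition.

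\begin{corollary}\label{cor:iff}
Let the errors be i.i.d.\ from a fixed law satisfying \ref{E1}. Let $\FDR(p,h)$ be the supremum of the FDR over $n$, over all pairs $(X,\tX)$ with $p$ variables and leverage at most $h$, over $\beta$, and over knockoff statistics. Let $p\to\infty$ and $h=h_p$. Then $\limsup\FDR(p,h)\le\alpha$ if and only if
\[
\begin{cases}
h\log^3p\to0&\hbox{when }\kappa_3\ne0,\\
h\log^2p\to0&\hbox{when }\kappa_3=0\hbox{ and }\kappa_4\ne0.
\end{cases}
\]
\end{corollary}

\subsection{Connection between the FDR and conditional normality}

For a subspace $\cV\subseteq\R^n$ with orthogonal projection $P$, let $\rho_q$ be the supremum of $\rho_q(u)$ in \eqref{rho} over unit vectors $u\in\cV$.

\begin{lemma}\label{lem:fdr}
{\rm(i)} If $\cV$ is the column space of $M$ and $q\ge\log p$, the knockoff filter has $\FDR\le\alpha e^{4\rho_q}$.

{\rm(ii)} Suppose a procedure satisfies $\FDR\le\sum_{j\in\cH_0}\E f_j(Z)$ for Borel functions $f_j:\cV\to[0,1]$. Suppose that for each $j\in\cH_0$ there is a unit vector $u_j\in\cV$ with $\E f_j(z+Nu_j)\le\alpha/p$ for all $z\in\cV$ orthogonal to $u_j$. Then $\FDR\le\alpha e^{2\rho_q}$ for $q\ge\log(p/\alpha)$.
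\end{lemma}

Part (ii) is not needed for knockoffs. Take $\cV$ to be the column space of $X$ and $u_j\propto X(X^\top X)^{-1}e_j$. The hypothesis of (ii) is then the conditional calibration inequality of \citet{FL22} for least squares $z$-statistics with known $\sigma$. The results of the next section therefore also extend their dependence-adjusted Benjamini--Hochberg procedure to non-Gaussian errors in that setting.

\section{Conditional comparison theory}

In this section $\cV\subseteq\R^n$ is any subspace, with dimension $d\ge1$, projection $P$ and leverage $h=\max_iP_{ii}$, and $Z=P\eps$. We first work under the following assumption, which holds with high probability once we condition on the mixture labels in Condition \ref{cond}.

\begin{condition}\label{cond2}
We have $\eps=\xi+\zeta$, where the $2n$ variables $\xi_i,\zeta_i$ are independent, $\zeta_i\sim\cN(0,s_i^2)$ with $s_i\ge0$, and each $\eps_i$ has its law in $\cL(K,B,\kappa)$. Moreover, for some $\lambda>0$, $\sum_is_i^2v_i^2\ge\lambda|v|^2$ for all $v\in\cV$.
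\end{condition}

Necessarily $s_i\le1$ and $\lambda\le1$. We define $\delta_q$ by \eqref{delta} with this $\lambda$.

\subsection{Replacing one error by its conditional mean}

If the leverage is small, $Z$ carries little information about any single $\eps_i$. Even when all $\xi_k$ with $k\ne i$ are revealed, observing $Z$ amounts to observing $\eps_i$ in Gaussian noise at a signal-to-noise ratio of at most $2h/\lambda$. Reductions of this kind are familiar from the cavity method. The next lemma says that the posterior mean in such a weak experiment is almost linear.

\begin{lemma}\label{lem:channel}
Let $\eps_0$ have a law in $\cL(K,B,\kappa)$, let $Y=\gamma\eps_0+\sqrt\gamma N$ with $\gamma>0$ and an independent standard normal $N$, and let $\psi(x)=\E(\eps_0\mid Y=x)$. If $q\ge2\vee\log B$ and $128B^2q^2\gamma\le1$, then
\[
\|\psi(Y)-Y\|_q\le C_K\,q\gamma,\qquad\|\psi'(Y)-1\|_q\le C_K\big(\kappa\sqrt{q\gamma}+q\gamma\big).
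\]
\end{lemma}

\subsection{An approximate Stein identity}

In $\E\{(u^\top\eps)f(Z)\}$ we may replace every $\eps_i$ by its posterior mean. The linear parts of these means add up to a Gaussian integration by parts weight. Bounding the $n$ remainders separately would cost a factor $\sum_i|u_i|$, which can be as large as $\sqrt n$. Their sum is, however, a smooth function of $\zeta$ with a small gradient, and Gaussian concentration removes this factor.

\begin{theorem}[Stein identity]\label{thm:stein}
Assume Condition \ref{cond2}, $q\ge2\vee\log B$ and $256B^2q^2h\le\lambda$. For each unit vector $u\in\cV$ there is a function $\Delta$ of $(\xi,\zeta)$ with $\|\Delta\|_q\le C_K\delta_q/\sqrt q$ such that
\begin{equation}\label{stein}
\E\{(u^\top Z)f(Z)\}=\E\,\partial_uf(Z)+\E\{\Delta f(Z)\}
\end{equation}
for all bounded $C^1$ functions $f$ on $\cV$ with bounded gradient.
\end{theorem}

\subsection{Comparison theorem for projections}

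The remainder in \eqref{stein} contains $f$ itself and none of its derivatives. When we interpolate between $Z$ and $Z^u$, the rate of change of a probability is therefore controlled by the same probability. No smoothing is needed, and the result is a relative error bound for all Borel sets.

\begin{theorem}[Conditional normal approximation]\label{thm:cond}
Assume Condition \ref{cond}. If $q\ge\max(2,\log d,\log B)$ and $256B^2q^2h\le\lambda$, then
\[
\rho_q\le C_K\delta_q=C_K\bigg(\frac{\kappa\sqrt{hq^3}}{\lambda}+\frac{hq^2}{\lambda^{3/2}}\bigg).
\]
The same bound holds under Condition \ref{cond2}, and then $q\ge\log d$ is not required.
\end{theorem}

\appendix

\section{Proofs in Section 2}

\subsection{Proof of Lemma \ref{lem:fdr}}

(i) We begin with the deterministic argument of \citet{BCS20}, included for completeness. For $W\in\R^p$, let $W^{(j)}$ be $W$ with the sign of its $j$-th entry changed. Let $\tau_j$ be the threshold \eqref{tau} computed with $W_j$ replaced by $|W_j|$, and put
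\[
F_j(W)=\frac{I\{W_j\ge\tau_j\}}{1+\#\{k\ne j:W_k\le-\tau_j\}}\in[0,1].
\]
If $j\in\widehat S$, then $\tau_j=\tau$, and \eqref{tau} gives $1/|\widehat S|\le\alpha F_j(W)$. Hence
\begin{equation}\label{loo1}
\FDR\le\alpha\sum_{j\in\cH_0}\E F_j(W).
\end{equation}
Next, $F_j(W^{(j)})$ vanishes unless $j\in J=\{j:W_j\le-\tau_j\}$. Let $j,k\in J$ with $\tau_j\le\tau_k$. Both $W_j$ and $W_k$ are at most $-\tau_j$, so at $t=\tau_j$ the two counts in \eqref{tau} are the same for $W^{(j)}$ and $W^{(k)}$. Thus $\tau_k\le\tau_j$, and all $\tau_j$ with $j\in J$ coincide. The denominator of $F_j(W^{(j)})$ is then at least $|J|$ for $j\in J$, so
\begin{equation}\label{loo2}
\sum_{j=1}^pF_j(W^{(j)})\le1.
\end{equation}

Write $W(z)=w(M^\top(X\beta+\sigma z))$ and $f_j(z)=F_j(W(z))$, so that $W=W(Z)$. If $X_j=\tX_j$, then $W_j=0$ and $f_j=0$; we omit such $j$. For the other $j\in\cH_0$, put $u_j=(X_j-\tX_j)/|X_j-\tX_j|$ and $R_j=I-2u_ju_j^\top$. By \eqref{gram}, $u_j$ is orthogonal to $X_j+\tX_j$ and to $X_k,\tX_k$ for $k\ne j$. So $R_j$ exchanges $X_j$ and $\tX_j$, and it fixes the other columns of $M$ as well as $X\beta$. It follows that $W(R_jz)=W(z)^{(j)}$.

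Since $R_jZ^{u_j}$ has the same law as $Z^{u_j}$, we can apply \eqref{rho} to $f_j$ and to $f_j\circ R_j$ to get
\[
\E f_j(Z)+e^{-q}\le e^{2\rho_q}\big\{\E F_j(W^{(j)})+e^{-q}\big\}.
\]
Summing over $j$ and using \eqref{loo2} and $pe^{-q}\le1$, we find
$\sum_{j\in\cH_0}\E f_j(Z)\le2e^{2\rho_q}-1\le e^{4\rho_q}$. Now \eqref{loo1} gives (i).

(ii) We have $\E f_j(Z^{u_j})\le\alpha/p$ and $e^{-q}\le\alpha/p$. Therefore $\E f_j(Z)\le(2e^{\rho_q}-1)\alpha/p\le e^{2\rho_q}\alpha/p$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:upper}}

Here $d\le2p$, so $L\ge\max(2,\log d,\log p,\log B)$. Apply Lemma \ref{lem:fdr}(i) and Theorem \ref{thm:cond} with $q=L$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:lower}}

By scaling we may take $\sigma=1$.

\smallskip\noindent\textit{Step 1: reduction to a ratio of tails.} Suppose that for one of the two designs and some $t=t_n>0$, the probabilities $\pi=\PP\{\omega(X_1^\top\eps)\ge t\}$ and $\widetilde\pi=\PP\{\omega(\tX_1^\top\eps)\ge t\}$ satisfy
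\begin{equation}\label{ratio}
\pi\to0,\qquad p\widetilde\pi\to\infty,\qquad\pi/\widetilde\pi\to c_\star.
\end{equation}
Fix $v>\max(0,1/\alpha-c_\star)$. Give $k=\lceil vp\widetilde\pi\rceil=o(p)$ variables positive coefficients so large that all of them have $W_j\ge t$ with probability tending to one, and set the other coefficients to zero.

Let $N_+$ and $N_-$ count the nulls with $W_j\ge t$ and with $W_j\le-t$. The blocks are independent, and for a null $j$,
\[
\pi(1-\widetilde\pi)\le\PP(W_j\ge t)\le\pi,\qquad\widetilde\pi(1-\pi)\le\PP(W_j\le-t)\le\widetilde\pi.
\]
Hence $N_+/(p\widetilde\pi)\to c_\star$ and $N_-/(p\widetilde\pi)\to1$ in probability. As $\alpha(v+c_\star)>1$, we have $1+N_-\le\alpha(k+N_+)$ with probability tending to one. On these events the smallest $|W_j|$ that is at least $t$ satisfies the inequality in \eqref{tau}, so $\widehat S\supseteq\{j:W_j\ge t\}$. The false discovery proportion is then at least $N_+/(k+N_+)$, which tends to $c_\star/(v+c_\star)$. Letting $v$ decrease to its lower limit gives $\liminf\FDR^*\ge\min(1,c_\star\alpha)$.

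\smallskip\noindent\textit{Step 2: cases (i) and (ii).} Let $U_m=m^{-1/2}\sum_{i\le m}\eps_i$. Cram\'er's theorem \citep[Chapter VIII]{P75} states that, under an exponential moment and for $1\le t=o(\sqrt m)$,
\[
\log\frac{\PP(\pm U_m\ge t)}{\overline\Phi(t)}=\pm\frac{\kappa_3t^3}{6\sqrt m}+\frac{(\kappa_4-3\kappa_3^2)t^4}{24m}+O\Big(\frac{t^5}{m^{3/2}}+\frac t{\sqrt m}\Big).
\]
Define $t$ by $p\overline\Phi(t)=\log p$, so that $t\sim\sqrt{2\log p}$. In case (i) the right-hand side tends to $\pm b\,\mathrm{sgn}(\kappa_3)$, and to half of this for $U_{4m}$. In case (ii) it tends to $b\,\mathrm{sgn}(\kappa_4)$, and to a quarter of this for $U_{4m}$. Thus $\pi/\widetilde\pi$ tends to the stated $c_\star$ or to its reciprocal. In the latter case we interchange $X$ and $\tX$. The other two requirements in \eqref{ratio} hold because $\pi$ and $\widetilde\pi$ are of order $(\log p)/p$.

\smallskip\noindent\textit{Step 3: case (iii).} For tails that are regularly varying with index $-r$, $r>2$, we have $\PP(U_m\ge t)\sim m\PP(\eps_1\ge t\sqrt m)$ whenever $t/\sqrt{\log m}\to\infty$ \citep{N79}. Take $t=\log n$. By symmetry, $\pi\sim c_rm^{1-r/2}t^{-r}$ and $\widetilde\pi\sim c_r(4m)^{1-r/2}t^{-r}$ for a constant $c_r>0$. So $\pi/\widetilde\pi\to2^{r-2}$ and $p\widetilde\pi\asymp(hn^{2/r}/\log^2n)^{r/2}\to\infty$. \hfill$\square$

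\subsection{Proof of Proposition \ref{prop:discrete}}

Fix $z,z'\in\{-1,1\}^n$. The function $(x,\widetilde x)\mapsto x^\top z-\widetilde x^\top z'$ is real analytic and not identically zero on the manifold of orthonormal pairs, which is connected since $n\ge4$. It therefore vanishes only on a null set. Hence, for almost every $M$ and all $j$, the finite sets $A_j=\{X_j^\top z:z\in\{-1,1\}^n\}$ and $\{\tX_j^\top z:z\in\{-1,1\}^n\}$ are disjoint.

The knockoff statistic $w_j(x)=I\{x_j\in A_j\}-I\{x_{j+p}\in A_j\}$ then gives $W_j=1$ for all $j$. Since $\alpha p\ge1$, all variables are selected. The claim about $h$ follows from the Beta tail bound, as in Remark \ref{rem:haar}. \hfill$\square$

\subsection{Proof of Corollaries \ref{cor:ex} and \ref{cor:iff}}

\noindent\textit{Case \ref{E1}.} Let $s^2=a/4$, and let $\nu$ be the equal mixture of $\cN(\pm\sqrt{1-s^2},s^2)$. Since $(x\mp\sqrt{1-s^2})^2\ge x^2/2-1$, the density of $\nu$ is at most $s^{-1}e^{1/(2s^2)}e^{-x^2/a}$. With $\theta=\min\{1/2,ase^{-1/(2s^2)}\}$, the law $\mu_i$ of $\eps_i$ thus dominates $\theta\nu$.

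The law $\nu_i'=(\mu_i-\theta\nu)/(1-\theta)$ has mean zero, variance one, and third moment at most $2|\E\eps_i^3|$ in absolute value. Both $\nu$ and $\nu_i'$ are dominated by $\mu_i/\theta$. So Condition \ref{cond} holds with $B=2/a$, with $K$ and $\lambda$ depending only on $a$, and with third moment bound $2\max_i|\E\eps_i^3|$. Theorem \ref{thm:upper} gives \eqref{intro:bound}.

\smallskip\noindent\textit{Case \ref{E4}.} The standardized errors $(\eps_i+s_0g_i)/\sqrt{1+s_0^2}$ satisfy Condition \ref{cond} with $\theta=1$, $\lambda\ge s_0^2/4$, and $K,B,\kappa$ depending only on $a$. The hypothesis of Theorem \ref{thm:upper} holds for large $n$, and $\delta_L\to0$.

\smallskip\noindent\textit{Cases \ref{E2} and \ref{E3}.} We change the error law $\mu$ slightly so that Condition \ref{cond} holds. To \emph{flatten} a variable $Y$ on an event $E$ means to replace it there by $\pm\{\E(Y^2\mid E)\}^{1/2}$, with sign probabilities chosen to preserve $\E(Y\mid E)$. This keeps the mean and the variance. By Jensen's inequality it does not increase the fourth moment.

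Let $O$ be the set of points at which the density is continuous and positive, so that $\mu(O)=1$. The vector $(\eps_1,\eps_1^2)$ is not concentrated on a line. Its mean $(0,1)$ is therefore interior to the convex hull of $\{(x,x^2):x\in O\}$. Consequently there are $x_1,\dots,x_k\in O$ and $r_0,c_0\in(0,1/2)$ with two properties:
\begin{itemize}
\item for each $v\in[0,2r_0^2]$, some law on $\{x_1,\dots,x_k\}$ has mean zero and variance $1-v$;
\item the density of $\mu$ is at least $c_0$ on each interval $[x_l-2r_0,x_l+2r_0]$.
\end{itemize}
Put $t=2\sqrt{\log n}$ and $s=r_0/(t+1)$. Take independent variables $J$, $U$ and $g$, where $J\in\{x_1,\dots,x_k\}$ has mean zero and variance $1-r_0^2/3-s^2$, $U$ is uniform on $[-1,1]$, and $g\sim\cN(0,1)$. Let $\overline g$ be $g$ flattened on $\{|g|>t\}$. Since $\E(g^2\mid|g|>t)\le t^2+2$, we have $|s\overline g|\le r_0$.

Let $\nu$ and $\overline\nu$ be the laws of $J+r_0U+sg$ and $J+r_0U+s\overline g$. Both have mean zero and variance one, and their total variation distance is at most $2n^{-2}$. The law $\overline\nu$ is supported on the intervals above and has density at most $1/(2r_0)$. With $\theta=2r_0c_0\le1/2$ we can thus write $\mu=\theta\overline\nu+(1-\theta)\mu_0$, where $\mu_0\le2\mu$ is a law with mean zero and variance one.

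Under \ref{E2}, replace $\mu$ by $\theta\nu+(1-\theta)\mu_0$. This changes the FDR by at most $2/n$. The new law satisfies Condition \ref{cond} with $K,B,\kappa$ free of $n$ and $\lambda\asymp1/\log n$. Theorem \ref{thm:upper} gives the claim.

Under \ref{E3}, fix $\eta\in(0,1)$. Let $\nu'$ be obtained from $\mu_0$ by flattening on the event of probability $\eta/n$ on which $|x|$ is largest. By the Markov and Jensen inequalities, $\nu'$ is supported in $[-B,B]$ with $B=(2n\E|\eps_1|^r/\eta)^{1/r}$. Its fourth moment is at most $2\E\eps_1^4$. So $\theta\nu+(1-\theta)\nu'$ satisfies Condition \ref{cond} with this $B$, with $K,\kappa$ free of $n$, and with $\lambda\asymp1/\log n$. Replacing $\mu$ by this law changes the FDR by at most $2/n+\eta$. Moreover, $B^2L^2h/\lambda=O(hn^{2/r}\log^3n)\to0$, and $\delta_L\to0$ because $h\log^5n\to0$. Thus $\limsup\FDR\le\alpha+\eta$, and $\eta$ is arbitrary.

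\smallskip\noindent\textit{Corollary \ref{cor:iff}.} Sufficiency follows from \eqref{intro:bound}. For necessity, suppose that $\kappa_3\ne0$ and $h\log^3p\ge c>0$ along a subsequence. The block design with $m=\lceil c^{-1}\log^3p\rceil$ has leverage at most $h$, and Theorem \ref{thm:lower}(i) applies. The second case follows in the same way from Theorem \ref{thm:lower}(ii). \hfill$\square$

\section{Proofs in Section 3}

Throughout this section, $C$ and the constants in $O(\cdot)$ depend only on $K$.

\subsection{Proof of Lemma \ref{lem:channel}}

Since $B\ge1$, we have $\E|\eps_0|^ke^{|\eps_0|/B}\le e+K$ for $0\le k\le4$. In particular $\|\eps_0\|_r\le CBr$ for $r\ge1$. As $B\sqrt{q\gamma}\le1$,
\begin{equation}\label{Ynorm}
\|Y\|_{2q}\le C(\gamma Bq+\sqrt{q\gamma})\le C\sqrt{q\gamma}.
\end{equation}
Put $m_k(x)=\E\,\eps_0^k\exp(x\eps_0-\gamma\eps_0^2/2)$. By Bayes' formula $\psi=m_1/m_0$. This function is smooth on $\R$, and $\psi'=m_2/m_0-\psi^2$ is the posterior variance.

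For $|x|\le1/B$ and $z\in\R$,
\[
\big|e^{xz-\gamma z^2/2}-1-xz\big|\le\tfrac12(x^2+\gamma)z^2e^{|z|/B}.
\]
With $v=x^2+\gamma\le2$, this gives $m_0=1+O(v)$, $m_1=x+O(v)$ and $m_2=1+x\E\eps_0^3+O(v)$. Also $m_0\ge e^{-\gamma/2}\ge1/2$ by Jensen's inequality. Hence
\[
|\psi(x)-x|\le C(x^2+\gamma),\qquad|\psi'(x)-1|\le C(\kappa|x|+x^2+\gamma),\qquad|x|\le1/B.
\]
Together with \eqref{Ynorm}, this proves both bounds for the contribution of the event $\{|Y|\le1/B\}$.

The complementary event $E$ satisfies
\[
\PP(E)\le\PP\Big(|\eps_0|>\frac1{2B\gamma}\Big)+\PP\Big(|N|>\frac1{2B\sqrt\gamma}\Big)\le C\exp\Big(-\frac1{8B^2\gamma}\Big).
\]
Since $|\psi(Y)|\le\E(|\eps_0|\mid Y)$ and $0\le\psi'(Y)\le\E(\eps_0^2\mid Y)$, the $L_{2q}$ norms of $\psi(Y)-Y$ and $\psi'(Y)-1$ are at most $CB^2q^2$. Put $t=1/(B^2q\gamma)\ge128q$. By the Cauchy--Schwarz inequality, the contribution of $E$ to either $L_q$ norm is at most
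\[
CB^2q^2e^{-t/16}=Cq\gamma\cdot B^4q^2te^{-t/16}\le Cq\gamma\cdot t^3e^{-t/32}\le Cq\gamma,
\]
where we used $B^4\le e^{4q}\le e^{t/32}$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:stein}}

Coordinates with $Pe_i=0$ affect neither $Z$ nor $u^\top\eps$, so we delete them. Let the columns of $Q$ be an orthonormal basis of $\cV$, and put
\[
D=\mathrm{diag}(s_1^2,\dots,s_n^2),\qquad A=Q(Q^\top DQ)^{-1}Q^\top,\qquad V=A\zeta.
\]
Then $0\preceq A\preceq P/\lambda$, $ADA=A$ and $PDA=P$. In particular $V\sim\cN(0,A)$ is independent of $\xi$, and $0<A_{ii}\le h/\lambda\le1/2$. Define
\[
c_i=\frac1{1-s_i^2A_{ii}}\in[1,2],\qquad\gamma_i=c_iA_{ii}\le\gamma:=\frac{2h}\lambda.
\]
Note that $c_i-1=s_i^2\gamma_i\le\gamma$ and $128B^2q^2\gamma\le1$.

\smallskip\noindent\textit{Step 1: the identity.} Since $\mathrm{Cov}(P\zeta,u^\top V)=PDAu=u$, Gaussian integration by parts given $\xi$ yields
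\begin{equation}\label{ibp}
\E\{(u^\top V)f(Z)\}=\E\,\partial_uf(Z).
\end{equation}
Let $\zeta^{(i)}$ and $\xi^{(i)}$ be $\zeta$ and $\xi$ with the $i$-th entry set to zero, and let $N_i=c_i\sum_{k\ne i}A_{ik}\zeta_k$. Then
\[
\mathrm{Var}(N_i)=c_i^2(A_{ii}-s_i^2A_{ii}^2)=\gamma_i,\qquad
\mathrm{Cov}(P\zeta^{(i)},N_i)=c_i(PDAe_i-s_i^2A_{ii}Pe_i)=Pe_i.
\]
Thus $\Gamma_i=P\zeta^{(i)}-Pe_iN_i/\gamma_i$ is uncorrelated with $N_i$, and by joint normality it is independent of $N_i$. So $\eps_i$, $N_i$, $\Gamma_i$ and $\xi^{(i)}$ are mutually independent. Put
\begin{equation}\label{Yi}
Y_i=\gamma_i\eps_i+N_i=c_iV_i+\gamma_i\xi_i,\qquad\psi_i(x)=\E(\eps_i\mid Y_i=x).
\end{equation}
Now $Z=Pe_iY_i/\gamma_i+\Gamma_i+P\xi^{(i)}$ is a function of $(Y_i,\Gamma_i,\xi^{(i)})$. The conditional mean of $\eps_i$ given these variables is $\psi_i(Y_i)$. Therefore $\E\{\eps_if(Z)\}=\E\{\psi_i(Y_i)f(Z)\}$. Since $u^\top Z=\sum_iu_i\eps_i$, this and \eqref{ibp} give \eqref{stein} with
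\[
\Delta=\sum_{i=1}^nu_i\{\psi_i(Y_i)-V_i\}.
\]
Lemma \ref{lem:channel} applies to each pair $(\eps_i,Y_i)$, with $\gamma_i\le\gamma$.

\smallskip\noindent\textit{Step 2: fluctuation given $\xi$.} For a $C^1$ function $F$ of a standard Gaussian vector $G$, with $F(G)$ integrable, the inequality of Maurey and Pisier \citep{P86} states that
\[
\|F(G)-\E F(G)\|_q\le\tfrac\pi2\sqrt q\,\|\nabla F(G)\|_q.
\]
Represent $V$ as $A^{1/2}G$. By \eqref{Yi}, for fixed $\xi$ the gradient of $\Delta$ in $G$ is $A^{1/2}v$, where $v_i=u_i\{c_i\psi_i'(Y_i)-1\}$. The triangle inequality in $L_{q/2}$ and Lemma \ref{lem:channel} give
\[
\|v\|_q^2\le\sum_iu_i^2\,\|c_i\psi_i'(Y_i)-1\|_q^2\le C\big(\kappa\sqrt{q\gamma}+q\gamma\big)^2.
\]
We apply the Maurey--Pisier inequality given $\xi$, integrate its $q$-th power over $\xi$, and use $A\preceq I/\lambda$. This yields
\begin{equation}\label{part1}
\|\Delta-\E(\Delta\mid\xi)\|_q\le C\sqrt{q/\lambda}\,\big(\kappa\sqrt{q\gamma}+q\gamma\big)\le C\delta_q/\sqrt q.
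\end{equation}

\smallskip\noindent\textit{Step 3: the conditional mean.} By \eqref{Yi},
\[
\E(\Delta\mid\xi)=\sum_iu_i\phi_i+\sum_iu_i\gamma_i\xi_i,\qquad\phi_i=\E\{\psi_i(Y_i)-Y_i\mid\xi_i\}.
\]
The $\phi_i$ are independent. They are centered because $\E\psi_i(Y_i)=\E Y_i=0$, and $\|\phi_i\|_q\le Cq\gamma$ by Lemma \ref{lem:channel}. Symmetrization and Khintchine's inequality give
\[
\Big\|\sum_iu_i\phi_i\Big\|_q\le2\sqrt q\,\Big(\sum_iu_i^2\|\phi_i\|_q^2\Big)^{1/2}\le Cq^{3/2}\gamma.
\]

The second sum equals $\gamma\E(S\mid\xi)$, where $S=\sum_i(u_i\gamma_i/\gamma)\eps_i$. We have $|u_i|=|u^\top Pe_i|\le\sqrt h\le1/(B\sqrt q)$. For $|t|\le1/B$ we also have $\E e^{t\eps_i}\le1+t^2\E\eps_i^2e^{|\eps_i|/B}\le e^{Ct^2}$. Hence $\E e^{\pm\sqrt qS}\le e^{Cq}$. Since $|S|^q\le q^{q/2}e^{\sqrt q|S|}$, we get $\|S\|_q\le C\sqrt q$.

Altogether $\|\E(\Delta\mid\xi)\|_q\le Cq^{3/2}\gamma\le C\delta_q/\sqrt q$, as $\lambda\le1$. Combining this with \eqref{part1} finishes the proof. \hfill$\square$

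\subsection{Proof of Theorem \ref{thm:cond}}

\noindent\textit{Step 1: under Condition \ref{cond2}.} Fix a unit vector $u\in\cV$, and let $N$ be standard normal and independent of $(\xi,\zeta)$. Put $T=u^\top Z$ and
\[
Z_t=Z+(T\cos t+N\sin t-T)u,\qquad0\le t\le\pi/2,
\]
so that $Z_0=Z$ and $Z_{\pi/2}=Z^u$. Let $f:\cV\to[0,1]$ be $C^1$ with bounded gradient, and let $H(t)=\E f(Z_t)$. Then
\[
H'(t)=\cos t\;\E\{N\partial_uf(Z_t)\}-\sin t\;\E\{T\partial_uf(Z_t)\}.
\]
We compute $\E\{NTf(Z_t)\}$ in two ways. Gaussian integration by parts in $N$ shows that it equals $\sin t\,\E\{T\partial_uf(Z_t)\}$. Applying \eqref{stein} given $N$ shows that it equals $\cos t\,\E\{N\partial_uf(Z_t)\}+\E\{N\Delta f(Z_t)\}$. Therefore
\[
H'(t)=-\E\{N\Delta f(Z_t)\}.
\]
Since $0\le f\le1$ and $\|N\|_q\le\sqrt q$, H\"older's inequality and Theorem \ref{thm:stein} give
\[
|H'(t)|\le\|N\|_q\|\Delta\|_q\,H(t)^{1-1/q}\le C\delta_q\,H(t)^{1-1/q}\le eC\delta_q\{H(t)+e^{-q}\}.
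\]
So $\log\{H(t)+e^{-q}\}$ changes by at most $C\delta_q$ on $[0,\pi/2]$. Every Borel $f:\cV\to[0,1]$ is a limit of such smooth functions in $L_1$ of the sum of the laws of $Z$ and $Z^u$. Hence $\rho_q(u)\le C\delta_q$.

\smallskip\noindent\textit{Step 2: under Condition \ref{cond}.} Let $\chi_1,\dots,\chi_n$ be independent Bernoulli$(\theta)$ labels, with $\eps_i$ drawn from $\nu_i$ if $\chi_i=1$ and from $\nu_i'$ otherwise. Let $Q_i^\top$ be the rows of an orthonormal basis matrix of $\cV$. Then $|Q_i|^2\le h$ and $\E\sum_i\chi_iQ_iQ_i^\top=\theta I_d$. By the matrix Chernoff inequality \citep{T12}, the event
$\Omega=\{\sum_i\chi_iQ_iQ_i^\top\succeq(\theta/2)I_d\}$ satisfies $\PP(\Omega^c)\le de^{-\theta/(8h)}$.

Given any $\chi$ in $\Omega$, Condition \ref{cond2} holds with $s_i=s\chi_i$ and $\lambda=\theta s^2/2$. We apply Step 1 conditionally and average over $\chi$. For every Borel $f:\cV\to[0,1]$,
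\[
\E f(Z)+e^{-q}\le e^{C\delta_q}\{\E f(Z^u)+e^{-q}\}+\PP(\Omega^c)
\le\{e^{C\delta_q}+e^q\PP(\Omega^c)\}\{\E f(Z^u)+e^{-q}\}.
\]
The same holds with $Z$ and $Z^u$ interchanged. Put $x=\theta/h\ge2\lambda/h\ge512q^2$. Since $d\le e^q$,
\[
e^q\PP(\Omega^c)\le e^{2q-x/8}\le e^{-x/16}\le16/x\le8h/\lambda\le2\delta_q.
\]
It follows that $\rho_q(u)\le(C+2)\delta_q$. \hfill$\square$

\end{document}
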